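\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\lc}[1]{\mathrm{H}_{\mathfrak{m}}^{#1}}
\newcommand{\Sh}{\mathbf{\Sigma}}
\newcommand{\De}{\mathbf{\Delta}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\hmax}{h^{\max}}
\newcommand{\poly}{\mathbf{Poly}_{1}}
\newcommand{\Or}{\mathcal{O}}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Ind}{Ind}

\title{Polynomial conditions and cohomology of configuration spaces}
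\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed connected manifold of dimension at least $2$. We show that the $k$-th rational Betti number of the space of $n$ distinct ordered points in $M$ agrees with a polynomial in $n$ for all $n>\chi(M)$, however large $k$ is. The same holds for the characters of the symmetric groups. For $\chi(M)\neq 0$, the general ranges known before grew linearly with $k$. If $\chi(M)<0$ the cohomology is an induced $\FI$-module, and so is the rational cohomology of the moduli spaces $\mathcal{M}_{g,n}$ for $g\geq 2$. The proof bounds the local degree by means of a transfer, and then applies Bahran's characterization of polynomial conditions.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $M$ be a connected manifold of finite type and dimension at least $2$, and let $\PConf_{n}(M)$ be the space of $n$-tuples of distinct points in $M$. Theorems saying that its $k$-th Betti number is a polynomial in $n$ come in two strengths:
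\begin{enumerate}
\item The polynomial may be valid in a range \textbf{independent of $k$}. Church--Ellenberg--Farb \cite{cef} obtain all $n\geq 0$ for the interior of a compact manifold with nonempty boundary. Ellenberg--Wiltshire-Gordon \cite{ewg} obtain all $n\geq 1$ when $M$ has a nowhere vanishing vector field. Both proofs depend on a continuous way of adding a point to a configuration.
\item The polynomial may be valid in a range \textbf{linear in $k$}. This is what \cite{church}, \cite{cef}, \cite{cmnr}, \cite{mw}, \cite{bahran-reg} provide for a general closed manifold, where no such way exists.
\end{enumerate}
This leaves open whether the range has to grow with $k$ for closed manifolds of nonzero Euler characteristic, already for a surface of genus $2$. We prove that with rational coefficients it does not.

\paragraph{Notation.} Our conventions are those of \cite{bahran-poly}. An \textbf{$\FI$-module} $V$ assigns an abelian group $V_{S}$ to each finite set $S$ and a homomorphism $V_{\alpha}$ to each injection $\alpha$, functorially. We abbreviate $V_{\{1,\dots,n\}}$ to $V_{n}$, and call $V$ \textbf{rational} if its values are $\Q$-vector spaces. The \textbf{degree} $\deg(V)$ is the supremum of the $n$ with $V_{n}\neq 0$, and $\deg(0):=-1$.

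\paragraph{Torsion and local cohomology.} The elements of $V$ killed by some $V_{\alpha}$ form a submodule $\lc{0}(V)$, and $V$ is \textbf{torsion} if this is all of $V$. The right derived functors $\lc{j}$ of $\lc{0}$ take values in torsion modules. We put
\[
h^{j}(V):=\deg\lc{j}(V),\qquad \hmax(V):=\sup\nolimits_{j}h^{j}(V),
\]
the latter being the \textbf{local degree}.

\paragraph{Shift, derivative and stable degree.} The \textbf{shift} of $V$ is given by $(\Sh V)_{S}:=V_{S\sqcup\{*\}}$. The natural map $\iota\colon V\to\Sh V$ has kernel $\K V$, and its cokernel $\De V$ is the \textbf{derivative}. The \textbf{stable degree} $\delta(V)$ is the infimum of the $r\geq -1$ for which $\De^{r+1}V$ is torsion.

\paragraph{$\FI$-homology and induced modules.} Let $\HH_{0}^{\FI}(V)_{S}$ be $V_{S}$ modulo the images of the $V_{T}$ with $T\subsetneq S$. Let $t_{i}(V)$ be the degree of the $i$-th left derived functor of $\HH_{0}^{\FI}$ at $V$. Thus $t_{0}(V)$ is the generation degree, and $V$ is \textbf{presented in finite degrees} when $t_{0}(V),t_{1}(V)<\infty$. We call $V$ \textbf{induced} if it has the form
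\[
\Ind(W)_{S}:=\bigoplus_{T\subseteq S}W_{T}
\]
for a functor $W$ on finite sets and bijections.

\begin{defn}[\cite{bahran-poly}]
Fix $L\geq 0$. The class $\poly(-1,L)$ consists of the $\FI$-modules of degree $<L$. For $r\geq 0$, the class $\poly(r,L)$ consists of the $V$ with $h^{0}(V)<L$ and $\De V\in\poly(r-1,L)$.
\end{defn}

Our starting point is Bahran's identification of the parameter $L$ in this recursion with a bound on local cohomology.

\begin{thm}[{\cite[Theorem A, Theorem 2.12]{bahran-poly}}]\label{bahran}
Let $r\geq -1$ and $L\geq 0$. An $\FI$-module $V$ lies in $\poly(r,L)$ if and only if $\delta(V)\leq r$ and $\hmax(V)\leq L-1$. Such a $V$ is presented in finite degrees.
\end{thm}

\subsection{Polynomial ranges for closed manifolds}
Writing $\PConf_{S}(M)$ for the space of injections $S\to M$, we get $\FI$-modules $\HH^{k}(\PConf_{\bullet}(M);\Q)$. A \textbf{character polynomial} is an element of $\Q[X_{1},X_{2},\dots]$, where $X_{i}$ has degree $i$ and counts the $i$-cycles of a permutation.

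\begin{thmx}\label{main}
Let $M$ be a closed connected topological manifold of dimension $d\geq 2$ and Euler characteristic $\chi$, and let $k\geq 0$. Set
\[
V:=\HH^{k}(\PConf_{\bullet}(M);\Q),\qquad L:=\max\{0,\chi+1\},\qquad
r:=\begin{cases}2k&\text{if $d=2$,}\\ k&\text{if $d\geq 3$.}\end{cases}
\]
\begin{enumerate}
\item Every nonzero $\lc{j}(V)$ has degree exactly $\chi$, and $V\in\poly(r,L)$.
\item One character polynomial of degree $\leq r$ gives the character of $V_{n}$ for all $n\geq L$. In particular $\dim V_{n}$ is a polynomial in $n$ in this range.
\item For every $i\geq 0$ we have $t_{i}(V)\leq\delta(V)+L+i\leq r+L+i$.
\item If $\chi<0$, then $V$ is induced.
\end{enumerate}
\end{thmx}

\begin{rem}
We compare Theorem \ref{main} with earlier work.
\begin{itemize}
\item The bound $\delta(V)\leq r$ is known \cite{cef}, \cite{cmnr}, and we use it.
\item The earlier ranges for (2) are roughly $n\geq 2r$, with smaller positive slopes for highly connected $M$ \cite{church}, \cite{cef}, \cite{bahran-reg}. They remain better when $k$ is small compared to $\chi$. For smooth $M$ with $\chi=0$, the assertion about $\dim V_{n}$ is in \cite{ewg}.
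\item The earlier bounds on $t_{0}(V)$ are also roughly $2r$. As $t_{0}(V)\geq\delta(V)$, part (3) determines $t_{0}(V)$ from $\delta(V)$ up to an error independent of $k$.
\end{itemize}
\end{rem}

The range in (2) is sharp for $S^{2}$: the first Betti number of $\PConf_{n}(S^{2})$ is $n(n-3)/2$ for $n\geq 3$, and this is negative at $n=2$. The bound in (1) is attained for every $\chi\geq 2$, for instance by complex projective spaces.

\begin{thmx}\label{sharp}
In Theorem \ref{main}, suppose that $M$ is orientable and has no rational cohomology in odd degrees, and let $k=d\chi/2$. Then $h^{0}(V)=\chi$. Hence $V\notin\poly(r',L-1)$ for every $r'$.
\end{thmx}

\subsection{Bundles and moduli spaces of curves}
For a fibre bundle $E\to B$ with fibres $E_{b}$, let $\PConf_{S}(E/B)$ be the space of pairs consisting of a point $b\in B$ and an injection $S\to E_{b}$.

\begin{thmx}\label{bundles}
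Let $M$ be as in Theorem \ref{main}, and let $E\to B$ be a bundle with fibre $M$ over a connected CW complex with finitely many cells in each dimension. Then all four conclusions of Theorem \ref{main} hold for $V:=\HH^{k}(\PConf_{\bullet}(E/B);\Q)$.

In particular, for $g\geq 2$ and $k\geq 0$ there are finite-dimensional representations $W_{m}$ of the symmetric groups $\mathfrak{S}_{m}$ such that for every $n\geq 0$,
\[
\HH^{k}(\mathcal{M}_{g,n};\Q)\cong\bigoplus_{m=0}^{\min\{n,2k\}}\Ind_{\mathfrak{S}_{m}\times\mathfrak{S}_{n-m}}^{\mathfrak{S}_{n}}(W_{m}\boxtimes\Q).
\]
\end{thmx}

\begin{rem}
Jim\'enez Rolland \cite{jr} obtained such a decomposition for pure mapping class groups of surfaces with boundary. For closed surfaces, that is for $\mathcal{M}_{g,n}$, she obtained character polynomials in a range linear in $k$.
\end{rem}

\subsection{Transfers and local degree}
The following structure takes the place of adding a point. Given an injection $\alpha\colon S\to T$, let $\alpha_{+}\colon S\sqcup\{*\}\to T\sqcup\{*\}$ be its extension fixing $*$. For $t\in T\setminus\alpha(S)$, let $\alpha_{t}\colon S\sqcup\{*\}\to T$ be its extension with $*\mapsto t$.

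\begin{defn}
Let $\chi$ be an integer. A \textbf{$\chi$-transfer} on an $\FI$-module $V$ is a family of homomorphisms $\tau_{S}\colon V_{S\sqcup\{*\}}\to V_{S}$ such that for all $S$ and all injections $\alpha\colon S\to T$,
\begin{align}
\tau_{S}\circ\iota&=(\chi-|S|)\cdot\mathrm{id},\tag{T1}\\
V_{\alpha}\circ\tau_{S}&=\tau_{T}\circ V_{\alpha_{+}}+\sum_{t\in T\setminus\alpha(S)}V_{\alpha_{t}}.\tag{T2}
\end{align}
\end{defn}

For example, if $\chi\geq 0$, let $V_{S}$ be the space of functions on the injections $S\to\{1,\dots,\chi\}$, and let $\tau_{S}$ sum over the possible values of $*$.

\begin{thmx}\label{algebra}
Let $V$ be a rational $\FI$-module with a $\chi$-transfer, and set $L:=\max\{0,\chi+1\}$.
\begin{enumerate}
\item Every nonzero $\lc{j}(V)$ has degree exactly $\chi$. If $\delta(V)\leq r<\infty$, then $V\in\poly(r,L)$.
\item If $\delta(V)\leq r<\infty$ and each $V_{n}$ is finite-dimensional, then one character polynomial of degree $\leq r$ gives the character of $V_{n}$ for all $n\geq L$.
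\item For every $i\geq 0$ we have $t_{i}(V)\leq\delta(V)+L+i$.
\item If $\chi<0$, then $V$ is induced.
\end{enumerate}
\end{thmx}

\begin{rem}
Several ideas here come from elsewhere.
\begin{enumerate}
\item From \cite{bahran-poly} we take the method of bounding local cohomology through the map $\lc{j}(V)\to\Sh\lc{j}(V)$, and of passing the bound to iterated derivatives. There, injectivity of this map is deduced from the derivative. We deduce it from (T1). The difficulty is that $\tau$ is not a morphism $\Sh V\to V$, so $\lc{j}$ cannot be applied to it.
\item Our transfer on configuration spaces is modelled on the Becker--Gottlieb transfer \cite{bg}. For curves, (T2) is analogous to the pullback formula for $\kappa$-classes in \cite{ac}. The Euler characteristic also governs stability results for unordered configurations in closed manifolds, see \cite{cp}.
\item In view of the example above, part (4) is an analogue of the semisimplicity of Deligne's category $\mathrm{Rep}(S_{t})$ for $t\notin\mathbb{N}$ \cite{deligne}. We do not use that theory.
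\end{enumerate}
\end{rem}

\section{Homological algebra of transfers}

\subsection{Known results on local cohomology}
Besides Theorem \ref{bahran}, we rely on the next three statements.

\begin{thm}[{\cite[Corollary 2.3, Proposition 2.6 and its proof]{bahran-poly}}]\label{les}
Let $V$ be an $\FI$-module.
\begin{enumerate}
\item $\lc{j}(\Sh V)\cong\Sh\lc{j}(V)$ for all $j\geq 0$.
\item If $\deg(V)<\infty$, then $\lc{j}(V)=0$ for all $j\geq 1$.
\item If $h^{0}(V)<\infty$, there is an exact sequence
\[
0\to\K V\to\lc{0}(V)\to\Sh\lc{0}(V)\to\lc{0}(\De V)\to\lc{1}(V)\to\Sh\lc{1}(V)\to\cdots.
\]
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Corollary 2.13]{cmnr}, \cite[Theorem 1.1, Remark 1.3]{nss}}]\label{nss}
Let $V$ be presented in finite degrees. Then $\lc{j}(V)=0$ for $j>\delta(V)+1$. If $i\geq 1$ and $t_{i}(V)\geq 0$, then $t_{i}(V)-i\leq h^{j}(V)+j$ for some $j$ with $\lc{j}(V)\neq 0$.
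\end{thm}

By the snake lemma, a short exact sequence $0\to V'\to V\to V''\to 0$ yields an exact sequence
\begin{equation}\label{snake}
0\to\K V'\to\K V\to\K V''\to\De V'\to\De V\to\De V''\to 0.\tag{$\dagger$}
\end{equation}

\begin{lem}[\cite{dv}]\label{serre}
The $\FI$-modules of stable degree $\leq r$ are closed under submodules, quotients, extensions and $\Sh$.
\end{lem}
\begin{proof}
The functors $\Sh$ and $\De$ preserve torsion modules and commute with each other, and $\K$ takes values in torsion modules. By \eqref{snake}, $\De$ induces an exact endofunctor of the Serre quotient by the torsion modules. The condition $\delta(V)\leq r$ says that the $(r+1)$-st power of this functor kills $V$.
\end{proof}

\subsection{Transfers and local cohomology}
To apply local cohomology to a transfer, we turn it into a morphism out of an extension of $\Sh V$ by $V$.

\begin{defn}
For an $\FI$-module $V$, set $(\J V)_{S}:=V_{S\sqcup\{*\}}\oplus V_{S}$. For an injection $\alpha\colon S\to T$, set
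\[
(\J V)_{\alpha}(a,b):=\Big(V_{\alpha_{+}}(a),\ V_{\alpha}(b)+\sum_{t\in T\setminus\alpha(S)}V_{\alpha_{t}}(a)\Big).
\]
Given $\chi$, define $\eta,\zeta\colon V_{S}\to(\J V)_{S}$ by $\eta(b):=(0,b)$ and $\zeta(b):=(\iota b,\,(|S|-\chi)b)$.
\end{defn}

\begin{lem}\label{jet}
With these definitions:
\begin{enumerate}
\item $\J$ is an exact endofunctor of the category of $\FI$-modules, and it preserves torsion modules.
\item $\eta$ and $\zeta$ are natural transformations $\mathrm{id}\to\J$.
\item $V$ has a $\chi$-transfer if and only if there is a morphism $\rho\colon\J V\to V$ with $\rho\eta=\mathrm{id}$ and $\rho\zeta=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha\colon S\to T$ and $\beta\colon T\to U$ be injections. We have $\beta\alpha_{t}=(\beta\alpha)_{\beta(t)}$ for $t\in T\setminus\alpha(S)$, and $\beta_{u}\alpha_{+}=(\beta\alpha)_{u}$ for $u\in U\setminus\beta(T)$. These elements $\beta(t)$ and $u$ list $U\setminus\beta\alpha(S)$ without repetition, so $(\J V)_{\beta}(\J V)_{\alpha}=(\J V)_{\beta\alpha}$. Thus $\J V$ is an $\FI$-module, and $\J$ is visibly an exact functor. There is a natural exact sequence
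\[
0\to V\xrightarrow{\ \eta\ }\J V\to\Sh V\to 0,
\]
and torsion modules are closed under $\Sh$ and extensions. This proves (1).

For (2), it remains to see that $\zeta$ commutes with $\alpha$. Since $V_{\alpha_{t}}(\iota b)=V_{\alpha}(b)$ for each of the $|T|-|S|$ choices of $t$,
\[
(\J V)_{\alpha}(\zeta b)=\big(\iota V_{\alpha}(b),\ (|S|-\chi)V_{\alpha}(b)+(|T|-|S|)V_{\alpha}(b)\big)=\zeta V_{\alpha}(b).
\]

For (3), a family of homomorphisms $\rho_{S}$ satisfies $\rho\eta=\mathrm{id}$ exactly when $\rho_{S}(a,b)=\tau_{S}(a)+b$ for some $\tau_{S}$. Then $\rho\zeta=0$ is (T1), and $V_{\alpha}\rho_{S}=\rho_{T}(\J V)_{\alpha}$ is (T2).
\end{proof}

\begin{prop}\label{inherit}
If an $\FI$-module $V$ has a $\chi$-transfer, then so does $\lc{j}(V)$ for every $j\geq 0$.
\end{prop}
\begin{proof}
Take $\rho$ as in Lemma \ref{jet} and an injective resolution $V\to I^{\star}$. As $\J$ is exact, $\J I^{\star}$ is a resolution of $\J V$. Since the terms of $I^{\star}$ are injective, $\rho$ lifts to a chain map $\widetilde{\rho}\colon\J I^{\star}\to I^{\star}$. The endomorphisms $\widetilde{\rho}\eta$ and $\widetilde{\rho}\zeta$ of $I^{\star}$ lift $\mathrm{id}_{V}$ and $0$, so they are homotopic to the identity and to zero respectively.

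Let $C^{\star}:=\lc{0}(I^{\star})$. The subcomplex $\J C^{\star}\subseteq\J I^{\star}$ consists of torsion modules, so $\widetilde{\rho}$ maps it into $C^{\star}$. Both homotopies consist of morphisms of $\FI$-modules, so they preserve $C^{\star}$. Exactness of $\J$ identifies $\HH^{j}(\J C^{\star})$ with $\J\lc{j}(V)$, compatibly with $\eta$ and $\zeta$. Hence $\widetilde{\rho}$ induces a morphism
\[
\rho^{j}\colon\J\lc{j}(V)\to\lc{j}(V)
\]
with $\rho^{j}\eta=\mathrm{id}$ and $\rho^{j}\zeta=0$. Now apply part (3) of Lemma \ref{jet}.
\end{proof}

\subsection{The derivative and induced modules}
Next we draw consequences from a bound on the local degree. For finitely generated modules both results of this section are known, see \cite{ss} and \cite{lr}. We include the short arguments by derivatives, the first of which needs no finiteness hypothesis. Unwinding the definition gives
\begin{equation}\label{iterated}
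(\De^{a}V)_{S}=V_{S\sqcup A}\Big/\sum_{x\in A}\operatorname{im}\big(V_{S\sqcup(A\setminus\{x\})}\big),\qquad |A|=a.\tag{$\ddagger$}
\end{equation}
In particular $(\De^{a}V)_{0}=\HH_{0}^{\FI}(V)_{a}$.

\begin{prop}\label{induced}
A rational $\FI$-module $V$ with $\hmax(V)=-1$ is induced.
\end{prop}
\begin{proof}
By part (3) of Theorem \ref{les} and induction on $a$, we have $\hmax(\De^{a}V)=-1$ and $\K\De^{a}V=0$ for all $a\geq 0$.

Let $W:=\HH_{0}^{\FI}(V)$. As $V$ is rational, each map $V_{n}\to W_{n}$ has an $\mathfrak{S}_{n}$-equivariant section. These sections define a surjection $\Ind(W)\to V$ which becomes an isomorphism under $\HH_{0}^{\FI}$. Call its kernel $N$. Repeated use of \eqref{snake} shows that
\[
0\to\De^{a}N\to\De^{a}\Ind(W)\to\De^{a}V\to 0
\]
is exact for every $a$. Evaluating at the empty set gives $\HH_{0}^{\FI}(N)_{a}=0$ for every $a$, and so $N=0$.
\end{proof}

\begin{prop}\label{characters}
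Let $r\geq -1$ and $L\geq 0$. Let $V$ be a rational $\FI$-module with finite-dimensional values, $\delta(V)\leq r$ and $\hmax(V)\leq L-1$. Then one character polynomial of degree $\leq r$ gives the character of $V_{n}$ for all $n\geq L$.
\end{prop}
\begin{proof}
We induct on $r$. If $r=-1$, then $V=\lc{0}(V)$ vanishes in degrees $\geq L$.

Let $r\geq 0$. By part (1) of Theorem \ref{les}, $\Sh^{L}V$ has no local cohomology, so $\Sh^{L}V\cong\Ind(W)$ by Proposition \ref{induced}. The module $\De^{r+1}\Sh^{L}V$ is torsion by Lemma \ref{serre}, and has no torsion by part (3) of Theorem \ref{les}. So it is zero, and $W_{m}=0$ for $m>r$ by \eqref{iterated}. The trace of a permutation on $\Ind(W)_{n}$ is a sum over its invariant subsets. For all $n\geq 0$ it is therefore given by
\[
\sum_{|\lambda|\leq r}\operatorname{tr}\big(\lambda\mid W_{|\lambda|}\big)\prod_{i}\binom{X_{i}}{m_{i}(\lambda)},
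\]
where $m_{i}(\lambda)$ is the number of $i$-cycles in the cycle type $\lambda$.

The kernel of $V\to\Sh^{L}V$ is torsion and the target has no torsion, so there is an exact sequence
\[
0\to\lc{0}(V)\to V\to\Sh^{L}V\to Q\to 0.
\]
Part (2) of Theorem \ref{les} gives $\lc{j}(Q)\cong\lc{j+1}(V)$ for $j\geq 0$, so $\hmax(Q)\leq L-1$. Moreover $Q$ has a finite filtration whose layers are quotients of the modules $\De\Sh^{i}V$, so $\delta(Q)\leq r-1$ by Lemma \ref{serre}. The induction hypothesis applies to $Q$. For $n\geq L$, the character of $V_{n}$ is that of $\Ind(W)_{n}$ minus that of $Q_{n}$.
\end{proof}

\subsection{Establishing the polynomial condition}

\begin{proof}[Proof of \textbf{Theorem \ref{algebra}}]
Fix $j$ and put $U:=\lc{j}(V)$. Nonzero integers act invertibly on $V$, and hence on $U$. By Proposition \ref{inherit} and (T1), the map $\iota\colon U_{n}\to U_{n+1}$ is injective whenever $n\neq\chi$. On the other hand $U$ is torsion, so every element is killed by some iterate of $\iota$. Thus a nonzero element of $U_{n}$ must have its last nonzero image in $U_{\chi}$. It follows that $U=0$ or $\deg(U)=\chi\geq 0$. In particular $\hmax(V)\leq L-1$, and Theorem \ref{bahran} completes (1).

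Parts (2) and (4) now follow from Proposition \ref{characters} and Proposition \ref{induced}.

For (3) we may assume that $s:=\delta(V)$ is finite. Then $V\in\poly(s,L)$, so $\De^{s+1}V$ vanishes in degrees $\geq L$. For $n>s+L$, the group $\HH_{0}^{\FI}(V)_{n}$ is a quotient of $(\De^{s+1}V)_{n-s-1}=0$ by \eqref{iterated}. Hence $t_{0}(V)\leq s+L$. By Theorem \ref{bahran}, $V$ is presented in finite degrees, so for $i\geq 1$ Theorem \ref{nss} gives
\[
t_{i}(V)\leq i+(L-1)+(s+1)=s+L+i.\qedhere
\]
\end{proof}

\section{Application to configuration spaces}

\subsection{Constructing the transfer}
Let $E\to B$ be a bundle over a locally finite polyhedron whose fibre $M$ is a closed connected $d$-manifold, and let $A$ be an abelian group. We write $\Or$ for the fibrewise orientation system on $E$ and for its pullbacks. For a finite set $S$, put
\[
F_{S}:=\PConf_{S}(E/B),\qquad q\colon Y_{S}:=F_{S}\times_{B}E\to F_{S}.
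\]
A point of $Y_{S}$ is written $(x,y)$ with $x=(x_{s})_{s\in S}$. The sections $\sigma_{s}(x):=(x,x_{s})$ of $q$ have disjoint closed images $Z_{s}$. For $R\subseteq S$ let $Z_{R}:=\bigcup_{s\in R}Z_{s}$, so that $Y_{S}\setminus Z_{S}=F_{S\sqcup\{*\}}$. We use three standard facts.
\begin{itemize}
\item These spaces are metrizable and locally contractible. Hence $Z_{R}$ is taut: its singular cohomology is the colimit of that of its open neighbourhoods \cite[II.10, III.1]{bredon}.
\item The Serre spectral sequence of $q$ gives integration along the fibre
\[
q_{!}\colon\HH^{k+d}(Y_{S};A\otimes\Or)\to\HH^{k}(F_{S};A),
\]
which commutes with base change. If $u\in\HH^{d}(Y_{S};\Or)$ evaluates to the integer $c$ on every fibre, then $q_{!}(q^{*}b\smile u)=cb$.
\item The diagonal of $E\times_{B}E$ has a Thom class of degree $d$ relative to its complement, with coefficients in $\Or$ pulled back from the second factor. It evaluates to $1$ on the fibres of the first projection. Its restriction to the diagonal evaluates to $\chi(M)$ on the fibres of $E\to B$, by the Lefschetz--Hopf theorem for the identity of $M$.
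\end{itemize}

\paragraph{A relative Euler class.} Once and for all, fix a singular cocycle $\theta$ which represents the Thom class and vanishes on simplices missing the diagonal. On $Y_{S}$, let $\theta_{s}$ be its pullback along $(x,y)\mapsto(x_{s},y)$, and let $e$ be its pullback along $(x,y)\mapsto(y,y)$. Set
\[
\varepsilon_{S}:=e-\sum_{s\in S}\theta_{s}.
\]
On $Z_{s}$ the cochains $e$ and $\theta_{s}$ coincide, while $\theta_{t}$ vanishes for $t\neq s$. So $\varepsilon_{S}$ is a relative cocycle and defines a class in $\HH^{d}(Y_{S},Z_{S};\Or)$.

\paragraph{A pairing.} Write $Y:=Y_{S}$ and let $R\subseteq S$. Let $a\in\HH^{k}(Y\setminus Z_{R};A)$ and $u\in\HH^{d}(Y,Z_{R};\Or)$. By tautness, $u$ lifts to $\HH^{d}(Y,N;\Or)$ for some open $N\supseteq Z_{R}$, and any two lifts agree after shrinking $N$. The cup product of $a$ with the restriction of such a lift lies in
\[
\HH^{k+d}(Y\setminus Z_{R},\,N\setminus Z_{R};\,A\otimes\Or)\cong\HH^{k+d}(Y,N;\,A\otimes\Or),
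\]
where the isomorphism is excision. Mapping to the absolute cohomology of $Y$ and applying $q_{!}$ gives a class
\[
\langle a,u\rangle_{R}\in\HH^{k}(F_{S};A).
\]
This pairing is biadditive. It commutes with base change along $F_{T}\to F_{S}$ for $S\subseteq T$, because each step of the construction does.

\begin{lem}\label{pairing}
Let $R\subseteq S$ and $a\in\HH^{k}(Y\setminus Z_{R};A)$.
\begin{enumerate}
\item If $R\subseteq R'\subseteq S$ and $u\in\HH^{d}(Y,Z_{R'};\Or)$, then $\langle a,u\rangle_{R}=\langle a|_{Y\setminus Z_{R'}},u\rangle_{R'}$.
\item If $u\in\HH^{d}(Y,Z_{R};\Or)$ evaluates to $c$ on every fibre, then $\langle q^{*}b,u\rangle_{R}=cb$ for all $b\in\HH^{k}(F_{S};A)$.
\item If $t\in S\setminus R$, then $\langle a,\theta_{t}\rangle_{R}=\sigma_{t}^{*}a$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), compute both sides with the same neighbourhood $N\supseteq Z_{R'}$ and the same lift of $u$. By (1), part (2) reduces to the case $R=\varnothing$, which is the stated property of $q_{!}$.

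For (3), put $a':=a-q^{*}\sigma_{t}^{*}a$. This class vanishes on $Z_{t}$, so by tautness it vanishes on an open set $O$ with $Z_{t}\subseteq O\subseteq Y\setminus Z_{R}$. Compute $\langle a',\theta_{t}\rangle_{R}$ with $N:=Y\setminus Z_{t}$. By excision, the cup product is determined by its restriction to the pair $(O,O\setminus Z_{t})$, and there it is zero. So $\langle a,\theta_{t}\rangle_{R}=\langle q^{*}\sigma_{t}^{*}a,\theta_{t}\rangle_{R}$, which equals $\sigma_{t}^{*}a$ by (2).
\end{proof}

\begin{prop}\label{transfer}
For every $k\geq 0$, the maps $\tau_{S}(a):=\langle a,\varepsilon_{S}\rangle_{S}$ form a $\chi(M)$-transfer on $V:=\HH^{k}(F_{\bullet};A)$.
\end{prop}
\begin{proof}
The class $\varepsilon_{S}$ evaluates to $\chi(M)-|S|$ on every fibre, so (T1) is part (2) of Lemma \ref{pairing}.

The construction is compatible with bijections of finite sets, so it suffices to check (T2) for an inclusion $\alpha\colon S\subseteq T$. Given $a\in V_{S\sqcup\{*\}}$, let $\widetilde{a}$ be its pullback to $Y_{T}\setminus Z_{S}$. The pullback of the cocycle $\varepsilon_{S}$ to $Y_{T}$ is $\varepsilon_{T}+\sum_{t\in T\setminus S}\theta_{t}$, and each summand vanishes on $Z_{S}$. Base change, followed by parts (1) and (3) of Lemma \ref{pairing}, gives
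\begin{align*}
V_{\alpha}(\tau_{S}a)
&=\langle\widetilde{a},\varepsilon_{T}\rangle_{S}+\sum_{t\in T\setminus S}\langle\widetilde{a},\theta_{t}\rangle_{S}\\
&=\langle\widetilde{a}|_{Y_{T}\setminus Z_{T}},\varepsilon_{T}\rangle_{T}+\sum_{t\in T\setminus S}\sigma_{t}^{*}\widetilde{a}.
\end{align*}
Here $\widetilde{a}|_{Y_{T}\setminus Z_{T}}=V_{\alpha_{+}}(a)$ and $\sigma_{t}^{*}\widetilde{a}=V_{\alpha_{t}}(a)$, as required.
\end{proof}

\subsection{The polynomial ranges}
The remaining input is the known bound on the stable degree.

\begin{thm}[{\cite[Application A]{cmnr}}]\label{stable}
Let $M$, $k$ and $r$ be as in Theorem \ref{main}, and let $A$ be an abelian group. Then $\HH^{k}(\PConf_{\bullet}(M);A)$ has stable degree $\leq r$. Its local degree is bounded by a linear function of $k$ that does not depend on $A$.
\end{thm}

\begin{proof}[Proof of \textbf{Theorem \ref{main}} and \textbf{Theorem \ref{bundles}}]
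Theorem \ref{main} is the case where $B$ is a point, so let $V:=\HH^{k}(\PConf_{\bullet}(E/B);\Q)$. The Serre spectral sequence
\[
E_{2}^{i,j}=\HH^{i}\big(B;\HH^{j}(\PConf_{\bullet}(M);\Q)\big)\Longrightarrow\HH^{i+j}(\PConf_{\bullet}(E/B);\Q)
\]
is a spectral sequence of $\FI$-modules. Cellular cochains exhibit $E_{2}^{i,j}$ as a subquotient of a finite direct sum of copies of $\HH^{j}(\PConf_{\bullet}(M);\Q)$, whose values are finite-dimensional. So $V$ has finite-dimensional values, and $\delta(V)\leq r$ by Theorem \ref{stable} and Lemma \ref{serre}.

Being a countable CW complex, $B$ is homotopy equivalent to a locally finite polyhedron, and pulling $E$ back to it does not change $V$. Thus $V$ has a $\chi$-transfer by Proposition \ref{transfer}. Theorem \ref{algebra} yields the four conclusions.

Now let $M$ be the closed oriented surface of genus $g\geq 2$. By \cite{ee}, $B\mathrm{Diff}^{+}(M)$ is a classifying space for the mapping class group, so it has a model $B$ with finitely many cells in each dimension. For the universal bundle $E\to B$, the space $\PConf_{n}(E/B)$ classifies the pure mapping class group with $n$ marked points. Its rational cohomology is that of $\mathcal{M}_{g,n}$, equivariantly for $\mathfrak{S}_{n}$. As $\chi=2-2g<0$, parts (3) and (4) show that $V\cong\Ind(W)$ with $W_{m}=0$ for $m>2k$.
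\end{proof}

\begin{rem}
Propositions \ref{inherit} and \ref{transfer} allow any coefficients. Let $V:=\HH^{k}(\PConf_{\bullet}(M);\mathbb{F}_{p})$, and let $N$ be the bound on $\hmax(V)$ from Theorem \ref{stable}. The map $\iota$ kills the top degree of a nonzero $\lc{j}(V)$, so (T1) forces
\[
h^{j}(V)\equiv\chi\pmod p.
\]
For $p>N-\chi$ this gives $\hmax(V)\leq L-1$ and $V\in\poly(r,L)$, as in characteristic zero. We do not know whether there is a range independent of $k$ for a fixed prime $p$.
\end{rem}

\subsection{Sharpness}

\begin{proof}[Proof of \textbf{Theorem \ref{sharp}}]
By hypothesis $\HH^{*}(M;\Q)$ has dimension $\chi$. Choose a homogeneous basis $a_{1},\dots,a_{\chi}$, and let $b_{1},\dots,b_{\chi}$ be the dual basis for the Poincar\'e pairing. All these classes have even degree, so their pullbacks commute. Writing $a(x_{j})$ for the pullback of $a$ along the $j$-th coordinate, define classes on $M^{\chi}$ by
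\[
\omega:=\det\big(a_{i}(x_{j})\big),\qquad\omega':=\det\big(b_{i}(x_{j})\big).
\]
Both have degree $k=d\chi/2$ by Poincar\'e duality. By Theorem \ref{main}, it suffices to show that $\omega$ is nonzero in $V_{\chi}$ and maps to zero in $V_{\chi+1}$.

The class $\sum_{i}a_{i}\times b_{i}$ is dual to the diagonal of $M\times M$, so it vanishes off the diagonal. On $\PConf_{\chi+1}(M)$, with last coordinate $y$, we therefore have
\[
\sum_{i=1}^{\chi}a_{i}(x_{j})\,b_{i}(y)=0\qquad\text{for }j=1,\dots,\chi.
\]
Cramer's rule gives $\omega\cdot b_{i}(y)=0$ for all $i$. As $1$ is a linear combination of the $b_{i}$, the image of $\omega$ in $V_{\chi+1}$ is zero.

Let $D:=M^{\chi}\setminus\PConf_{\chi}(M)$, with quotient map $f\colon D\to D/\mathfrak{S}_{\chi}$. Every point of $D$ is fixed by a transposition, so the sign-isotypic summand of the sheaf $f_{*}\Q$ has zero stalks. Hence the sign representation does not occur in the sheaf cohomology $\HH^{*}(D;\Q)$. Since $\omega'$ is alternating, it restricts to zero on $D$, and so it comes from a compactly supported class on $\PConf_{\chi}(M)$. If $\omega$ vanished on $\PConf_{\chi}(M)$, we would get $\omega\omega'=0$ on $M^{\chi}$. But expanding the determinants shows that $\omega\omega'$ evaluates to $\chi!$ on the fundamental class.
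\end{proof}

\end{document}
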